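\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Alt}{\mathcal{A}}
\newcommand{\cov}{\operatorname{cov}}

\begin{document}

\title{Mahler's Exponent, Koksma's Exponent and Hausdorff Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For each degree $n$, Mahler's exponent $w_n$ and Koksma's exponent $w_n^*$ agree at almost every
real number. We prove that, for every $n\geq2$, the set of real numbers at which they differ has
Hausdorff dimension~$1$. More precisely, for every $w>n$ and every sufficiently small
$\delta>0$, there is a Cantor-like set of dimension at least $(n+1-2\delta)/(w+1)$ on which
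$w_n^*$ is equal to $w$ and $w_n$ is equal to $w+\delta$. This is the exact dimension of the
joint level set when $n=2$, when $w$ is close to $n$, and when $w$ is large. The main step is to
separate algebraic numbers from their competitors by applying quantitative non-divergence to
Wronskians.

\medskip
\textbf{Keywords:} Approximation by algebraic numbers, Cantor sets, Hausdorff dimension

\textbf{Mathematics Subject Classification (2020):} 11J82, 11J83, 11J04
\end{abstract}

There are two classical ways to measure how close a real number $\xi$ is to being algebraic of
degree at most~$n$. Write $H(P)$ for the largest absolute value of a coefficient of the polynomial
$P$, and $H(\alpha)$ for the height of the minimal polynomial over $\Z$ of the algebraic
number~$\alpha$. Mahler's exponent $w_n(\xi)$, introduced in~\cite{Mahler}, is the supremum of
the real numbers $w$ for which
\[
0<|P(\xi)|\leq H(P)^{-w}
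\]
holds for infinitely many integer polynomials $P$ of degree at most~$n$. Koksma's exponent
$w_n^*(\xi)$, introduced in~\cite{Koksma}, is the supremum of the real numbers $w$ for which
\[
0<|\xi-\alpha|\leq H(\alpha)^{-w-1}
\]
holds for infinitely many algebraic numbers $\alpha$ of degree at most~$n$. They satisfy
$w_n^*\leq w_n\leq w_n^*+n-1$. For $n=1$, both are the irrationality exponent minus one. We refer
to \cite{BugBook,BugSurvey} for background.

The classical metric theorems do not distinguish the two exponents. It follows from the work of
Sprind\v{z}uk~\cite{Spr} that $w_n(\xi)=w_n^*(\xi)=n$ for almost all~$\xi$. For $w\geq n$,
A.~Baker and Schmidt~\cite{BakSch} proved that the set on which $w_n^*$ is equal to $w$ has
Hausdorff dimension $(n+1)/(w+1)$, and Bernik~\cite{Bernik} obtained the same value for~$w_n$.

The exponents are nevertheless different for every $n\geq2$, as R.~C.~Baker~\cite{RCBaker} first
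showed. Larger differences were obtained by Bugeaud~\cite{Bug1} and by Bugeaud and
Dujella~\cite{BugDuj}. Bugeaud also considered the size of the set on which $w_n\neq w_n^*$ and
showed that its Hausdorff dimension is positive, see~\cite{Bug1,Bug2}. These constructions need
$w_n^*$ to exceed $n$ by a definite amount. By the theorem of Baker and Schmidt, the dimension of
the sets they produce is therefore bounded away from~$1$. To our knowledge, the dimension of the
whole set has not been determined for any $n\geq 2$. We determine it here.

\begin{theorem}\label{thm:full}
For every integer $n\geq2$, the set of real numbers $\xi$ such that $w_n(\xi)>w_n^*(\xi)$ has
Hausdorff dimension~$1$.
\end{theorem}

Theorem~\ref{thm:full} follows from a statement in which both exponents are prescribed.

\begin{theorem}\label{thm:level}
Let $n\geq2$ be an integer, and let $\delta$ and $w$ be real numbers such that
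\begin{equation}\label{eq:range}
0<\delta<\frac12,\qquad w\geq\min\{n+17n^4\delta,\ 3n+1\}.
\end{equation}
The set of real numbers $\xi$ with $w_n^*(\xi)=w$ and $w_n(\xi)=w+\delta$ has Hausdorff dimension
at least
\[
s=\frac{n+1-2\delta}{w+1}.
\]
If, in addition, $w\geq n^2-n-1$ or $s\geq1-n^{-2}(n+1)^{-2}$, then its Hausdorff dimension is
equal to~$s$.
\end{theorem}

For $n=2$ the additional condition always holds. We have not tried to optimize the constants
in~\eqref{eq:range}, and we do not determine the dimension for the remaining pairs $(w,\delta)$.

A difference between the two exponents comes from polynomials which have two roots close
together. Beresnevich, Bernik and G\"otze~\cite{BBG} showed that the roots of such polynomials
are well distributed. Their result and the mass transference principle~\cite{BerVel} give a set of
dimension at least $s$ on which $w_n\geq w+\delta$, but they give no upper bound for $w_n^*$ on
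that set. Such a bound does not follow by comparing dimensions: the numbers with
$w_n^*\geq w+\delta$ form a set of dimension $(n+1)/(w+\delta+1)$, which is greater than~$s$.

We must therefore exclude the unwanted approximations during the construction. This requires that
the algebraic numbers which we select be far from all others of comparable height. When $w$ is
close to $n$, the distance needed is about the square root of the one which Liouville's inequality
provides. We obtain it by treating a pair of polynomials as a single vector in a larger lattice.
We also need a form of Sprind\v{z}uk's theorem which is uniform over the very short intervals of
the construction.

\section{Small Values of Polynomials}

We fix $n\geq2$. Let $\Pol$ be the group of integer polynomials of degree at most $n$, identified
with $\Z^{n+1}$ through the coefficients. Irreducible means non-constant and irreducible over
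$\Z$, so an irreducible polynomial is primitive. We write $Q^{[j]}=Q^{(j)}/j!$. Uniformly for
$x\in[0,1]$, we have $\max_j|Q^{[j]}(x)|\asymp H(Q)$. Intervals are closed and of positive length,
and $|G|$ is the Lebesgue measure of~$G$. For a discrete subgroup $\Gamma$ of a Euclidean space,
$\cov(\Gamma)$ is its covolume in the subspace which it spans. Implied constants depend only
on~$n$, unless we say otherwise.

Our measure estimates rest on the theorem of Kleinbock and Margulis
\cite[Theorem~5.2 and Proposition~3.2]{KM}, which we use in the following form.

\begin{lemma}[Quantitative Non-divergence]\label{lem:KM}
For all positive integers $d$ and $D$ there is a constant $C$ with the following property. Let
$g(x)$ be a $d\times d$ matrix of real polynomials of degree at most $D$ whose determinant is a
non-zero constant. Let $J$ be an interval and let $0<\eta\leq1$. Suppose that
\[
\sup_{x\in J}\cov(g(x)\Gamma)\geq\eta
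\]
for every non-zero subgroup $\Gamma$ of $\Z^d$. Then, for every $\lambda>0$,
\[
\bigl|\{x\in J:\ \|g(x)z\|_\infty<\lambda\text{ for some non-zero }z\in\Z^d\}\bigr|
\leq C\,(\lambda/\eta)^{1/(dD)}\,|J|.
\]
\end{lemma}

We will also use the fact that a non-zero integer polynomial has supremum on $J$ at least a positive
constant which depends only on $J$ and on a bound for the degree.

\subsection{One Polynomial in a Fixed Interval}

The first consequence of Lemma~\ref{lem:KM} is well known, cf.~\cite{BBG}.

\begin{lemma}\label{lem:box}
Let $J\subseteq[0,1]$ be an interval, let $t_0\geq t_1\geq\dots\geq t_n>0$ have product $1$, and
let $\lambda>0$. The set of $x\in J$ for which some non-zero $Q\in\Pol$ satisfies
\[
\max_{0\leq j\leq n}t_j\,|Q^{[j]}(x)|<\lambda
\]
has measure at most $C\lambda^{1/(n(n+1))}$, where $C$ depends only on $n$ and $J$.
\end{lemma}

\begin{proof}
Let $g(x)Q=(t_jQ^{[j]}(x))_{0\leq j\leq n}$. Suppose that $\Gamma$ has basis $Q_1,\dots,Q_q$. The
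covolume of $g(x)\Gamma$ is at least the absolute value of the minor formed from the first $q$
coordinates, which is
\[
t_0\cdots t_{q-1}\,\det\bigl(Q_i^{[j]}(x)\bigr)_{1\leq i\leq q,\ 0\leq j<q}.
\]
The product $t_0\cdots t_{q-1}$ is at least $1$. The determinant is an integer polynomial of
bounded degree. It is not zero, since it is a non-zero multiple of the Wronskian of linearly
independent polynomials. So Lemma~\ref{lem:KM} applies with $\eta$ depending only on $n$ and~$J$.
\end{proof}

\subsection{One Polynomial in a Short Interval}

The constant in Lemma~\ref{lem:box} deteriorates as $J$ shrinks. We now give a condition on $J$
under which there is an estimate with a uniform constant. Fix $w>n$ and, for $h\geq1$, let
\[
\psi(h)=(2h)^{-w}\,(\log_2(2h))^{-2n(n+1)(w+1)}.
\]
Thus $\psi(h)\leq h^{-w}$, and $\psi(h)=h^{-w-o(1)}$ as $h$ tends to infinity.

\begin{definition}\label{def:adm}
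Let $J\subseteq[0,1]$ be an interval and let $Y\geq1$. The pair $(J,Y)$ is \emph{admissible} if
every non-zero $Q\in\Pol$ satisfies
\[
H(Q)^{n-1}\,\sup_J|Q|\ \geq\ \max\{H(Q),Y\}^{\,n-1-w}.
\]
\end{definition}

This condition concerns single polynomials, whereas Lemma~\ref{lem:KM} asks about subgroups of
every rank. We pass from one to the other by Minkowski's theorem, a device which is also used in
the construction of badly approximable points on manifolds~\cite{Ber}.

\begin{lemma}\label{lem:local}
There is a number $Y_0$, depending only on $n$, such that $([0,1],Y_0)$ is admissible and the
following holds. If $(J,Y)$ is admissible and $Y\geq Y_0$, then the set of $x\in J$ such that
\[
|Q(x)|\geq\psi(H(Q))\quad\text{for every }Q\in\Pol\text{ with }H(Q)>Y
\]
has measure at least $\frac34|J|$.
\end{lemma}

\begin{proof}
The supremum on $[0,1]$ of a non-zero element of $\Pol$ is $\gg1$, and $n-1-w<-1$. So
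$([0,1],Y_0)$ is admissible for all large $Y_0$.

Let $(J,Y)$ be admissible and let $X\geq Y$. For a real polynomial $Q$ with coefficients
$a_0,\dots,a_n$, put
\[
g(x)Q=\Bigl(X^wQ(x),\frac{a_1}{X},\dots,\frac{a_n}{X}\Bigr),\qquad
\tilde g(x)Q=\Bigl(X^wQ(x),\frac{a_0}{X},\frac{a_1}{X},\dots,\frac{a_n}{X}\Bigr).
\]
For $x\in[0,1]$ we have $|a_0|\leq|Q(x)|+|a_1|+\dots+|a_n|$, so these two vectors have comparable
norms. Let $\Gamma$ be a subgroup of $\Pol$ of rank $q\geq1$, and let $e(x)$ be the Euclidean norm
of the linear form $Q\mapsto Q(x)$ on the real span of $\Gamma$. Computing a Gram determinant, we
obtain
\begin{equation}\label{eq:gram}
\cov(g(x)\Gamma)\asymp\cov(\tilde g(x)\Gamma)
=X^{-q}\cov(\Gamma)\bigl(1+X^{2w+2}e(x)^2\bigr)^{1/2}.
\end{equation}

We claim that the supremum of \eqref{eq:gram} over $J$ is $\gg1$. If $q=n+1$, then $e(x)\geq1$ and
the right-hand side is at least $X^{w-n}\geq1$. Suppose that $q\leq n$, and let $Q$ be a non-zero
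element of $\Gamma$ of least height. By Minkowski's theorem, $\cov(\Gamma)\gg H(Q)^q$. This proves
the claim if $H(Q)>X$. If $H(Q)\leq X$, we use $e(x)\gg|Q(x)|/H(Q)$ and admissibility to get
\[
\sup_{x\in J}\cov(g(x)\Gamma)
\gg X^w\Bigl(\frac{H(Q)}{X}\Bigr)^{q-1}\sup_J|Q|
\geq X^w\Bigl(\frac{H(Q)}{X}\Bigr)^{n-1}\sup_J|Q|\geq1.
\]

Thus Lemma~\ref{lem:KM} applies with $\eta$ depending only on $n$. For each integer $j$ with
$2^j>Y$, we apply it with $\lambda=j^{-2n(n+1)}$ and $X=2^j/\lambda$. Outside a subset of $J$ of
measure $\ll j^{-2}|J|$, every $Q\in\Pol$ with $2^{j-1}\leq H(Q)<2^j$ satisfies
\[
|Q(x)|\geq\lambda X^{-w}=\lambda^{w+1}2^{-jw}\geq\psi(H(Q)).
\]
When $Y_0$ is large enough, the exceptional sets have total measure at most $|J|/4$.
\end{proof}

\subsection{Two Polynomials and Their Wronskian}

Let $\Alt$ be the space of real polynomials $Z(y,z)$ of degree at most $n$ in each variable such
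that $Z(y,z)=-Z(z,y)$. It has dimension $N=n(n+1)/2$, and its elements with integer coefficients
form a lattice~$\Alt_\Z$. For a subspace $V$ of $\Alt$ and a real number $x$, let
\[
V_x=\{Z(x,\cdot):Z\in V\}.
\]
When $V=\Alt$, the space $V_x$ has dimension $n=2N/(n+1)$. The next lemma says that every proper
subspace does strictly better. It plays the role which lemmas on expansion in linear
representations play in the work of Shah~\cite{Shah}.

\begin{lemma}\label{lem:rank}
Let $V$ be a subspace of $\Alt$ of dimension $q$, where $0<q<N$, and let
$k=\max_{x\in\R}\dim V_x$. Then $(n+1)k\geq2q+1$.
\end{lemma}

\begin{proof}
Fix a non-zero $Z_0\in V$. Choose real numbers $x_0,\dots,x_n$ such that $Z_0(x_i,x_j)\neq0$
whenever $i<j$. They are necessarily distinct. To each edge $\{i,j\}$, $i<j$, of the complete graph
on $\{0,\dots,n\}$ we attach the linear form $Z\mapsto Z(x_i,x_j)$ on $V$. None of these $N$ forms
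is zero. By interpolation, they span the dual of~$V$.

Let $B$ be a set of $q$ edges whose forms are a basis of the dual. The forms attached to the edges
of $B$ at the vertex $i$ are linearly independent and factor through the map $V\to V_{x_i}$. So
every vertex has degree at most $k$ in $B$, and $2q\leq(n+1)k$.

Suppose that equality holds. Then every vertex has degree exactly $k$ in every such basis. Since
$q<N$, there is an edge $f$ outside $B$. Its form is not zero, so there is an edge $f'\in B$ such
that $B'=(B\setminus\{f'\})\cup\{f\}$ is again a basis. One endpoint of $f$ is not an endpoint of
$f'$, and it has degree $k+1$ in $B'$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:wronskian}
Let $J\subseteq[0,1]$ be an interval and let $0<\theta\leq1/(2N)$. For $Y\geq1$, let $S(Y)$ be the
set of $x\in J$ for which there are linearly independent $P,Q\in\Pol$ of height at most $Y$ such
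that
\[
|P(x)|\leq Y^{-n+\theta},\qquad|Q(x)|\leq Y^{-n+\theta},\qquad
|P(x)Q'(x)-P'(x)Q(x)|\leq Y^{1-n-2N\theta}.
\]
Then $|S(Y)|$ tends to $0$ as $Y$ tends to infinity.
\end{lemma}

\begin{proof}
For $Z\in\Alt$ and $0\leq i<j\leq n$, let $Z_{ij}(x)$ be the coefficient of $y^iz^j$ in
$Z(x+y,x+z)$. In the basis $y^iz^j-y^jz^i$ of $\Alt_\Z$, the map $Z\mapsto(Z_{ij}(x))_{i<j}$ is
given by a unipotent matrix whose entries are integer polynomials in $x$ of degree at most $2n$.
Let $g(x)Z=(t_{ij}Z_{ij}(x))_{i<j}$, where
\[
t_{01}=Y^{n-1-2\theta+2N\theta},\qquad
t_{0j}=Y^{n-1-2\theta}\quad(j\geq2),\qquad
t_{ij}=Y^{-2-2\theta}\quad(i\geq1).
\]
The product of these $N$ weights is $1$. Hence $\cov(g(x)\Gamma)\geq1$ for every subgroup $\Gamma$
of $\Alt_\Z$ of rank~$N$.

Let $\Gamma$ have rank $q$ with $0<q<N$. Let $V$ be its real span and let $k$ be as in
Lemma~\ref{lem:rank}. Consider the $N\times q$ matrix whose columns list the coordinates
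$Z_{ij}(x)$ of the elements of a basis of~$\Gamma$. It has rank $q$ over $\R(x)$. The numbers
$Z_{01}(x),\dots,Z_{0n}(x)$ are the Taylor coefficients of $Z(x,\cdot)$ at $x$, apart from the
constant term $Z(x,x)=0$. So the $n$ rows with $i=0$ have rank $k$ over $\R(x)$. Select $k$
independent rows among them and complete the selection to $q$ independent rows. The resulting minor
is a non-zero integer polynomial of bounded degree. By Lemma~\ref{lem:rank}, the product of the
weights of the selected rows is at least
\[
Y^{(n-1)k-2(q-k)-2\theta q}=Y^{(n+1)k-2q-2\theta q}\geq Y^{1-2N\theta}\geq1.
\]
Therefore Lemma~\ref{lem:KM} applies with $\eta$ independent of $Y$.

Now let $x\in S(Y)$, with witnesses $P$ and $Q$. Then $Z(y,z)=P(y)Q(z)-P(z)Q(y)$ is a non-zero
element of $\Alt_\Z$, and $Z_{ij}=P^{[i]}Q^{[j]}-P^{[j]}Q^{[i]}$. We have
\[
|Z_{01}(x)|\leq Y^{1-n-2N\theta},\qquad
|Z_{0j}(x)|\ll Y^{1-n+\theta},\qquad
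|Z_{ij}(x)|\ll Y^2.
\]
So $\|g(x)Z\|_\infty\ll Y^{-\theta}$, and the conclusion follows from Lemma~\ref{lem:KM}.
\end{proof}

\subsection{Isolated Roots with Small Derivative}

The next lemma is one step of our construction. Near most points of an admissible interval it
places a much shorter admissible interval, on which one designated polynomial is exceptionally
small. The choice of that polynomial follows the method of~\cite{BBG}.

\begin{lemma}\label{lem:step}
Suppose that $\delta$ and $w$ satisfy \eqref{eq:range}. Let $(J,Y')$ be admissible, with
$Y'\geq Y_0$. For $M>1$, put
\[
r=M^{-n-1+2\delta},\qquad \ell=M^{-w-1},\qquad Y=M^{1+2\delta}.
\]
For every sufficiently large $M$ there is a set $G\subseteq J$ with $|G|\geq|J|/2$ such that, for
each $x\in G$, there is an irreducible $P\in\Pol$ of degree $n$ with a real root $\alpha$ for which
the interval $I=[\alpha+\ell,\alpha+2\ell]$ satisfies the following conditions.
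\begin{enumerate}
\item[(i)] $I\subseteq[x-4r,x+4r]\subseteq J$.
\item[(ii)] The number $H(P)/M$ lies between $1/\log M$ and $\log M$. So does
$|P'(y)|/M^{1-\delta}$, for every $y\in[\alpha,\alpha+2\ell]$.
\item[(iii)] If $Q\in\Pol$ is not a multiple of $P$ and $Y'<H(Q)\leq Y$, then
$|Q(\xi)|\geq\psi(H(Q))/2$ for every $\xi\in I$.
\item[(iv)] The pair $(I,Y)$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof, implied constants may depend on $n$, $w$, $\delta$ and $J$, but not on $M$ or $x$.
Note that $\ell\leq r$.

\paragraph{Parameters.}
Let $A=n(n+1)(2n+5)$. Then $A\geq54$ and $(2n+1)A\leq17n^4$. We choose a number $K>n$ such that
\begin{equation}\label{eq:K}
K+2\delta<w,\qquad K(n+1)<w(n+1-2\delta).
\end{equation}
If $w\geq3n+1$, we take $K=3n-2+1/(n+1)$. Then $K(n+1)=3n^2+n-1<wn$, and \eqref{eq:K} holds.
If $w<3n+1$, then \eqref{eq:range} gives $w\geq n+(2n+1)A\delta$, and hence $A\delta<1$. In this
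case we take $K=n+2A\delta$. Since $K\leq2n$, both $K+2\delta$ and $K(n+1)/(n+1-2\delta)$ are at
most $K+4\delta$, which is less than $w$. So \eqref{eq:K} holds again.

Fix $\varepsilon>0$ such that $n+\varepsilon<w$ and $K(n+1+2\varepsilon)<w(n+1-2\delta)$, and put
$L=M^{K/w}$. Then
\begin{equation}\label{eq:L}
L\leq M,\qquad L^{-w}=M^{-K},\qquad r\leq L^{-n-1-2\varepsilon}.
\end{equation}

\paragraph{The set $G$.}
We let $G$ consist of the points $x$ with $[x-4r,x+4r]\subseteq J$ which satisfy the five
conditions below.

\begin{enumerate}
\item[(a)] $|Q(x)|\geq\psi(H(Q))$ for every $Q\in\Pol$ with $H(Q)>Y'$. By Lemma~\ref{lem:local},
this excludes measure at most $|J|/4$.

\item[(b)] $|Q(x)|\geq c\,H(Q)^{-n-\varepsilon}$ for every non-zero $Q\in\Pol$. By
Sprind\v{z}uk's theorem, we can fix $c>0$ so that this excludes measure at most $|J|/16$.

\item[(c)] $\|Q\|_x\geq\lambda$ for every non-zero $Q\in\Pol$, where
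\[
\|Q\|_x=\max\Bigl\{M^{n-\delta}|Q(x)|,\ M^{-1+\delta}|Q'(x)|,\
M^{-1}|Q^{[2]}(x)|,\ \dots,\ M^{-1}|Q^{[n]}(x)|\Bigr\}.
\]
By Lemma~\ref{lem:box}, we can fix $\lambda>0$, independent of $M$, so that this excludes measure
at most $|J|/16$.

\item[(d)] If $w<3n+1$, then $x$ is not in the set $S(Y)$ of Lemma~\ref{lem:wronskian} for
$\theta=(2n+5)\delta$. Here $2N\theta=A\delta<1$, so the measure excluded tends to $0$ as $M$
grows.

\item[(e)] For every integer $m\geq0$, if $h=2^mY$ and $u$ is defined by $h=M^u$, then no
non-zero $Q\in\Pol$ satisfies
\[
|Q^{[i]}(x)|\leq C_0\,h\,r^{\max\{u-i,0\}}\qquad(0\leq i\leq n).
\]
The constant $C_0$ depends only on $n$ and is specified at the end of the proof.
\end{enumerate}

We estimate the measure excluded by (e). The weights $h^{-1}r^{-\max\{u-i,0\}}$ are non-increasing
in~$i$. Since $u\geq1+2\delta$, their product is at least
\[
h^{-n-1}r^{-(2u-1)}=M^{(n+1-4\delta)(u-1)-2\delta}\geq M^{(n-4\delta)(u-1)}
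=\bigl(2^mM^{2\delta}\bigr)^{n-4\delta},
\]
and $n-4\delta>0$. Divide the weights by their geometric mean and apply Lemma~\ref{lem:box}. For
a given $m$, the measure excluded is $\ll(2^mM^{2\delta})^{-\kappa}$, where
$\kappa=(n-4\delta)/(n(n+1)^2)$. The sum over $m$ tends to $0$ as $M$ grows. Altogether,
$|G|\geq|J|/2$ for large $M$.

\paragraph{The polynomial $P$.}
Fix $x\in G$. The unit ball of $\|\cdot\|_x$ has volume $2^{n+1}$. By (c) and Minkowski's second
theorem, $\Pol$ contains $n+1$ linearly independent elements of norm at most $\lambda^{-n}$. Let
$T=2(n+1)\lambda^{-n}$. By rounding coordinates, every real polynomial of degree at most $n$ is
within distance $T$ of each coset of $4\Pol$ in $\Pol$. Apply this to the coset of $t^n+2$ and to
the polynomial
\[
2TM^{1-\delta}(t-x)+2TM(t-x)^2.
\]
We obtain $P_1\in\Pol$ such that $\|P_1\|_x\leq3T$ and
\[
|P_1(x)|\leq TM^{-n+\delta},\qquad P_1'(x)\geq TM^{1-\delta},\qquad P_1^{[2]}(x)\geq TM.
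\]
It has degree $n$ and, by Eisenstein's criterion at $2$, it is irreducible over the rationals. Let
$P$ be $P_1$ divided by its content. By (c), the content is at most $3T/\lambda$. So $P$ is
irreducible and
\[
H(P)\asymp M,\qquad|P'(x)|\asymp M^{1-\delta},\qquad|P(x)|\leq r\,|P'(x)|.
\]
On $[x-4r,x+4r]$ the derivative $P'$ varies by $O(Mr)$, which is $o(M^{1-\delta})$. Hence, for
large $M$, we have $|P'|\asymp M^{1-\delta}$ on this interval, and $P$ has a real root $\alpha$
with $|x-\alpha|\leq2r$. This proves (i) and~(ii).

\paragraph{Isolation of $\alpha$.}
We show that, for large $M$,
\begin{equation}\label{eq:isolated}
|Q(\alpha)|\geq M^{-K}\quad\text{whenever $Q\in\Pol$ is not a multiple of $P$ and $H(Q)\leq Y$.}
\end{equation}
Such a $Q$ is linearly independent of $P$ and does not vanish at $\alpha$. If $w\geq3n+1$, we use
Liouville's inequality \cite[Theorem~2.9]{BugSurvey}. Since $Y\leq M^2$, it gives
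\[
|Q(\alpha)|\gg H(Q)^{-(n-1)}H(P)^{-n}\gg M^{-(3n-2)},
\]
and \eqref{eq:isolated} follows.

Suppose that $w<3n+1$ and that $|Q(\alpha)|<M^{-K}$. At all points between $x$ and $\alpha$, both
$|P|$ and $|Q|$ are $\ll M^{-K}+Yr\ll M^{-n+4\delta}$. As $Y^{-n+\theta}\geq M^{-n+5\delta}$, the
first two inequalities which define $S(Y)$ hold for large $M$. Also $H(P)\leq Y$. Let
$W=PQ'-P'Q$. Then $W(\alpha)=-P'(\alpha)Q(\alpha)$ and $W'=PQ''-P''Q$, so
\[
|W(x)|\ll M^{1-\delta-K}+rYM^{-n+4\delta}=M^{1-\delta-K}+M^{-2n+8\delta}.
\]
Both terms are $o(M^{1-K})$. For the second, this is because $(2A+8)\delta<3\leq n+1$. On the
other hand,
\[
Y^{1-n-2N\theta}=M^{-(1+2\delta)(n-1+A\delta)}\geq M^{-(n-1+A\delta+2n\delta)}\geq M^{1-K}.
\]
So $x\in S(Y)$, contrary to (d). This proves \eqref{eq:isolated}.

\paragraph{Heights up to $Y$.}
Let $\xi\in I$ and let $Q\in\Pol$ be non-zero with $H(Q)\leq Y$. We verify (iii), together with the
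inequality $H(Q)^{n-1}|Q(\xi)|\geq Y^{n-1-w}$ which is needed for~(iv). There are three cases. In
each of them we take $M$ large.

Suppose that $H(Q)\leq L$. By \eqref{eq:L},
\[
|Q(\xi)-Q(x)|\ll H(Q)\,r\leq H(Q)^{-n-\varepsilon}L^{-\varepsilon}.
\]
By (b), $|Q(\xi)|\geq|Q(x)|/2$. So (iii) follows from (a). Moreover,
$H(Q)^{n-1}|Q(\xi)|\gg M^{-1-\varepsilon}$, which suffices because $1+\varepsilon<w-n+1$.

Suppose that $H(Q)>L$ and that $Q$ is not a multiple of $P$. By \eqref{eq:K},
\[
|Q(\xi)-Q(\alpha)|\ll Y\ell=M^{2\delta-w}=o(M^{-K}).
\]
By \eqref{eq:isolated} and \eqref{eq:L}, $|Q(\xi)|\geq L^{-w}/2\geq\psi(H(Q))/2$. Moreover,
$H(Q)^{n-1}|Q(\xi)|\geq L^{n-1-w}/2\geq Y^{n-1-w}$.

Suppose that $Q$ is a multiple of $P$. It is an integer multiple, so
\[
H(Q)^{n-1}|Q(\xi)|\geq H(P)^{n-1}|P(\xi)|\gg M^{n-1}M^{1-\delta}\ell=M^{n-1-w-\delta}.
\]
This suffices because $Y^{n-1-w}\leq M^{n-1-w-2\delta}$.

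\paragraph{Heights above $Y$.}
To complete the proof of (iv), we must show that $\sup_I|Q|\geq H(Q)^{-w}$ when $H(Q)>Y$. Suppose
that this fails for $Q$. Choose $h=2^mY=M^u$ with $m\geq0$ and $h<H(Q)\leq2h$. Then
$\sup_I|Q|<h^{-w}=h\ell^u$. The interval $I$ has length $\ell$ and is at distance $\ell$ from
$\alpha$, so $|Q^{[j]}(\alpha)|\ll\ell^{-j}\sup_I|Q|$. Together with the bound
$|Q^{[j]}(\alpha)|\ll h$, this gives
\[
|Q^{[j]}(\alpha)|\ll h\,\ell^{\max\{u-j,0\}}\leq h\,r^{\max\{u-j,0\}}\qquad(0\leq j\leq n).
\]
Since $|x-\alpha|\leq2r$, Taylor's formula yields
\[
|Q^{[i]}(x)|\ll\sum_{j=i}^nh\,r^{\max\{u-j,0\}+j-i}\ll h\,r^{\max\{u-i,0\}}\qquad(0\leq i\leq n).
\]
The implied constants in this paragraph depend only on $n$. We let $C_0$ be the resulting constant
in the last display, and we have a contradiction with~(e).
\end{proof}

\section{Hausdorff Dimension from Below}

We now iterate Lemma~\ref{lem:step} to obtain the lower bound in Theorem~\ref{thm:level}, and we
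deduce Theorem~\ref{thm:full}. The dimension is estimated by a standard consequence of the mass
distribution principle, see \cite[Example~4.6]{Fal}.

\begin{lemma}\label{lem:cantor}
Let $[0,1]=E_0\supseteq E_1\supseteq\cdots$ be finite unions of disjoint intervals whose maximal
length tends to $0$. Suppose that each interval of $E_{k-1}$ contains at least $m_k\geq2$ intervals
of $E_k$, separated by gaps of length at least $g_k$, where $0<g_{k+1}<g_k$. Then the Hausdorff
dimension of $\bigcap_kE_k$ is at least
\[
\liminf_{k\to\infty}\frac{\log(m_1\cdots m_{k-1})}{-\log(m_kg_k)}.
\]
\end{lemma}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:level}]
We define sets $E_k$ and numbers $\ell_k$ and $Y_k$ by recursion on $k$. The set $E_k$ will be a
finite union of disjoint intervals $J$ of length $\ell_k$, for each of which $(J,Y_k)$ is
admissible.

\paragraph{Stage $0$.}
Let $E_0=[0,1]$ and $\ell_0=1$, and let $Y_0$ be as in Lemma~\ref{lem:local}.

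\paragraph{Stage $k$.}
Choose $M_k$ so large that Lemma~\ref{lem:step} applies, with $M=M_k$, to $(J,Y_{k-1})$ for each of
the finitely many intervals $J$ of $E_{k-1}$. Let $r_k$, $\ell_k$ and $Y_k$ be the corresponding
values of $r$, $\ell$ and~$Y$. By increasing $M_k$, we also arrange that $Y_k>Y_{k-1}$, that
$M_k>M_{k-1}^{\,k}$ if $k\geq2$, and that
\[
m_k=\Bigl\lceil\frac{\ell_{k-1}}{40r_k}\Bigr\rceil\geq2.
\]
Fix $J$ and let $G$ be the set given by Lemma~\ref{lem:step}. Since $|G|\geq\ell_{k-1}/2$, a
maximal $10r_k$-separated subset of $G$ has at least $m_k$ points. Select $m_k$ of them. By (i),
the associated intervals $I$ are contained in $J$ and are separated by gaps of length at least
$g_k=2r_k$. Let $E_k$ be the union of the intervals obtained in this way from all $J$. By (iv), the
recursion can continue.

\paragraph{The dimension.}
Let $E=\bigcap_kE_k$. We have $m_kg_k\asymp\ell_{k-1}=M_{k-1}^{-w-1}$. By the growth of the
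sequence $(M_k)$, we also have $m_{k-1}=M_{k-1}^{\,n+1-2\delta+o(1)}$. By Lemma~\ref{lem:cantor},
the dimension of $E$ is at least~$s$.

\paragraph{The exponents.}
Let $\xi\in E$. Let $P_k$ and $\alpha_k$ be the polynomial and the root associated with the
interval of $E_k$ which contains $\xi$. By (ii) and the mean value theorem,
\begin{equation}\label{eq:good}
H(P_k)=M_k^{1+o(1)},\qquad|\xi-\alpha_k|\asymp M_k^{-w-1},\qquad
|P_k(\xi)|=M_k^{-w-\delta+o(1)}.
\end{equation}
So $w_n^*(\xi)\geq w$ and $w_n(\xi)\geq w+\delta$.

For the reverse inequalities, let $Q\in\Pol$ have large height, and let $k$ be such that
$Y_{k-1}<H(Q)\leq Y_k$. If $Q$ is not a multiple of $P_k$, then (iii) gives
\begin{equation}\label{eq:other}
|Q(\xi)|\geq H(Q)^{-w-o(1)}.
\end{equation}
If $Q$ is a multiple of $P_k$, then $|Q(\xi)|\geq|P_k(\xi)|\geq H(Q)^{-w-\delta-o(1)}$
by~\eqref{eq:good}. Hence $w_n(\xi)=w+\delta$.

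Finally, let $\beta$ be an algebraic number of degree at most $n$ and of large height, with
$|\xi-\beta|\leq1$. Let $Q$ be its minimal polynomial and let $k$ be as above. If $Q\neq\pm P_k$,
then \eqref{eq:other} and the estimate $|Q(\xi)|\ll H(Q)|\xi-\beta|$ give
\begin{equation}\label{eq:beta}
|\xi-\beta|\geq H(\beta)^{-w-1-o(1)}.
\end{equation}
If $\beta=\alpha_k$, then \eqref{eq:beta} follows from~\eqref{eq:good}. If $\beta$ is another root
of $P_k$, then expanding $P_k(\beta)=0$ about $\alpha_k$ shows that
$|P_k'(\alpha_k)|\ll H(P_k)|\beta-\alpha_k|$. By (ii), $|\beta-\alpha_k|\geq M_k^{-\delta-o(1)}$.
This is much larger than $|\xi-\alpha_k|$, so \eqref{eq:beta} holds in this case too. Hence
$w_n^*(\xi)=w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
For $0<\delta<1/2$, take $w=n+17n^4\delta$. By the lower bound just proved, the set on which
$w_n>w_n^*$ has dimension at least
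\[
\frac{n+1-2\delta}{n+1+17n^4\delta}.
\]
This tends to $1$ as $\delta$ tends to $0$.
\end{proof}

\section{Hausdorff Dimension from Above}

It remains to prove the last assertion of Theorem~\ref{thm:level}. We first count the polynomials
which come close to having a double root.

\begin{lemma}\label{lem:count}
Let $0\leq\gamma\leq1$, $M\geq2$ and $\varepsilon>0$. The number of $P\in\Pol$ of height at most
$M$ for which there is an $x\in[0,1]$ with
\[
|P(x)|\leq M^{1-2\gamma},\qquad|P'(x)|\leq M^{1-\gamma}
\]
is $\ll M^{n+1-2\gamma+\varepsilon}$, where the implied constant depends only on $n$ and
$\varepsilon$.
\end{lemma}

\begin{proof}
Let $\rho=M^{-\gamma}$, so that $M\rho\geq1$. Let the points $x_i$ be the multiples of $\rho$ in
$[0,1]$. By Taylor's formula, for each polynomial to be counted there is an $i$ such that
\begin{equation}\label{eq:plank}
H(P)\ll M,\qquad|P(x_i)|\ll M\rho^2,\qquad|P'(x_i)|\ll M\rho.
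\end{equation}
Let $S_i$ be the set of integer polynomials of degree at most $2$ which satisfy \eqref{eq:plank}
with the constants doubled. Two solutions of \eqref{eq:plank} with the same coefficients in degrees
$3,\dots,n$ differ by an element of~$S_i$. So it is enough to show that
$\sum_i\#S_i\ll M^{3+\varepsilon}\rho^2$.

Write an element of $S_i$ as $R(t)=at^2+bt+c$. For given $i$ and $a$ there are $\ll M\rho$ choices
for $b$, and then $\ll1+M\rho^2$ choices for $c$. Hence the polynomials with $|a|\leq M\rho$
contribute
\[
\ll\rho^{-1}(M\rho)^2(1+M\rho^2)\ll M^3\rho^2.
\]

Now consider those with $U<|a|\leq2U$, where $M\rho\leq U\ll M$. The bound on $R'(x_i)$ shows that
$|b|\ll U$ and that each such $R$ belongs to $\ll M/U$ of the sets $S_i$. Its discriminant
satisfies
\[
|b^2-4ac|=|R'(x_i)^2-4aR(x_i)|\ll M^2\rho^2.
\]
There are $\ll UM^2\rho^2$ choices for $b$ and the discriminant. If $c\neq0$, the divisor bound
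leaves $\ll M^{\varepsilon/2}$ choices for $(a,c)$. If $c=0$, then $|b|\ll M\rho$, and there are
$\ll UM\rho\leq UM^2\rho^2$ such polynomials. So this range of $a$ contributes
$\ll M^{3+\varepsilon/2}\rho^2$. Summing over $\ll\log M$ dyadic values of $U$ completes the proof.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:level}]
Both exponents are invariant under integer translation, so we may work in $[0,1]$. Put
$v=w+\delta$ and fix $\varepsilon$ with $0<\varepsilon<\delta/3$. Implied constants may depend on
$n$, $v$ and $\varepsilon$.

Let $\xi\in[0,1]$ satisfy $w_n^*(\xi)=w$ and $w_n(\xi)=v$. Since height is multiplicative up to
bounded factors, there are infinitely many irreducible $P\in\Pol$ with
$0<|P(\xi)|<H(P)^{-v+\varepsilon}$. For such a $P$, let $M$ be the power of $2$ with
$M/2<H(P)\leq M$, and let $\alpha$ be a root of $P$ nearest to $\xi$. We use the standard
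inequalities
\begin{equation}\label{eq:roots}
|\xi-\alpha|\,|P'(\xi)|\leq n\,|P(\xi)|,\qquad|\xi-\alpha|\ll M^{n-2}|P(\xi)|.
\end{equation}
The first follows from the formula for $P'/P$. The second holds for integer polynomials without
multiple roots, see \cite[Appendix~A]{BugBook}. When $M$ is large, we have $|P(\xi)|\leq M^{-n}$.
Also $|\xi-\alpha|\geq M^{-w-1-\varepsilon}$, because $w_n^*(\xi)=w$. So the first inequality in
\eqref{eq:roots} gives
\[
|P'(\xi)|\leq M^{1-\delta+3\varepsilon}.
\]
At least one of the following two cases occurs for infinitely many $P$. We bound the dimension of
the set of $\xi$ in each case.

\paragraph{Derivative greater than $1$.}
Suppose that $|P'(\xi)|>1$. There is a number $\gamma\in[0,1]$ of the form
$\delta-3\varepsilon+j\varepsilon$, with $j$ a non-negative integer, such that
\[
M^{1-\gamma-\varepsilon}<|P'(\xi)|\leq M^{1-\gamma}.
\]
There are finitely many possible values of $\gamma$. By Lemma~\ref{lem:count} and \eqref{eq:roots},
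the points $\xi$ which arise for given $M$ and $\gamma$ are covered by
$\ll M^{n+1-2\gamma+\varepsilon}$ intervals of length $\ll M^{-(v+1-\gamma-2\varepsilon)}$. So
those which arise for infinitely many powers $M$ of $2$ form a set of dimension at most
\[
\max_{\delta-3\varepsilon\leq\gamma\leq1}\
\frac{n+1-2\gamma+\varepsilon}{v+1-\gamma-2\varepsilon}.
\]
The function $(n+1-2\gamma)/(v+1-\gamma)$ is decreasing in $\gamma$ and takes the value $s$ at
$\gamma=\delta$. Hence this bound tends to $s$ as $\varepsilon$ tends to $0$.

\paragraph{Derivative at most $1$.}
Suppose that $|P'(\xi)|\leq1$. We give two estimates, one for each of the alternative hypotheses of
the theorem.

First, apply Lemma~\ref{lem:count} with $\gamma=1$ and the second inequality in~\eqref{eq:roots}.
For a given $M$, the points $\xi$ are covered by $\ll M^{n-1+\varepsilon}$ intervals of length
$\ll M^{-(w-n+2)}$. This bounds the dimension by $(n-1+\varepsilon)/(w-n+2)$. If $w\geq n^2-n-1$,
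then
\[
\frac{n-1}{w-n+2}\leq\frac{n}{w+1}\leq s.
\]

Second, every $x\in[0,1]$ within distance $M^{-n}$ of $\xi$ satisfies $|P(x)|\ll M^{-n}$ and
$|P'(x)|\ll1$. Apply Lemma~\ref{lem:box} on $[0,1]$ with
\[
(t_0,\dots,t_n)=M^{-1/(n+1)}\,(M^n,1,M^{-1},\dots,M^{-1})
\]
and $\lambda\asymp M^{-1/(n+1)}$. The set of all these $x$ has measure $\ll M^{-\sigma}$, where
$\sigma=1/(n(n+1)^2)$. So, for a given $M$, the points $\xi$ are covered by $\ll M^{n-\sigma}$
intervals of length $M^{-n}$. This bounds the dimension by $1-n^{-2}(n+1)^{-2}$.

Under either hypothesis, letting $\varepsilon$ tend to $0$ shows that the joint level set has
dimension at most~$s$.
\end{proof}

\end{document}
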